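# Port-Hamiltonian Form of the Instantaneous Power Model and the Line Resistance Needed for Synchronicity

Claude

*Autonomous unpublished manuscript*

## Abstract

The synchronicity of power networks is usually assessed with the Kuramoto model, which neglects the dynamics and the resistance of the lines. Mehrmann, Morandin, Olmi and Schöll wrote this model as a port-Hamiltonian differential-algebraic system and placed it at the bottom of a model hierarchy. We extend their formulation to the top level, the instantaneous power model in three-phase form, and show that their Hamiltonian arises by maximizing the new one over the line currents. As a consequence, with lossless lines every synchronous state of every network with $n$ nodes has exactly $2(n-1)$ more unstable eigenvalues than the Kuramoto model predicts, and almost no solution synchronizes. We then determine how much resistance restores the Kuramoto prediction. The criterion is an explicit matrix inequality that allows loaded operating points and nonidentical nodes and lines. For the original single-phase model it is necessary and sufficient in the limit of weak coupling.

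## 1 Introduction

As generation moves to many small renewable sources, it becomes important to know which stability statements can be trusted when they come from a simplified network model. Mehrmann, Morandin, Olmi and Schöll [10] describe a hierarchy that leads from the *instantaneous power model*, through the *real power model*, to the Kuramoto model with inertia. They write the Kuramoto level as a *port-Hamiltonian differential-algebraic system* (pHDAE), whose Hamiltonian contains a generalized order parameter. They propose to test the stability of synchronous states at this level, and they leave the analysis of the full hierarchy open.

We carry out this analysis. Theorem 2 extends the pHDAE to the top level. Theorems 4 and 5 show that, for the lossless lines on which the Kuramoto model is based, its prediction of stability is always wrong at the top level. Theorems 6 and 8 identify the missing condition. To a direct current, node $j$ presents a negative resistance $-r_j$, and the line resistances must outweigh these terms. Theorems 2 to 6 concern the three-phase model, and Theorem 8 also covers the single-phase model of [10].

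Port-Hamiltonian models of power networks based on the physical energy are developed in [2, 14], and the nonlinear node equation used here is analyzed for one machine in [11]. That line dynamics can be destabilizing is well known. For a single converter the effect is called *synchronous resonance*, and it is treated by adding resistance [16, 17]. An exact critical gain for two droop-controlled converters on one line is derived in [1]. For networks, see [15], and see [4] for a nonlinear result under a different control law.

The closest network criteria are the modal decomposition of Gorbunov, Peng and Vorobev [3] and the certificates of Saba and Groß [12]. They cover node models that we do not treat, but they linearize at equal phase angles and assume a common ratio of resistance to reactance. We make neither assumption. We are not aware of an earlier Hamiltonian structure, eigenvalue count or global instability result for this model. The mechanism, damping acting on an indefinite Hamiltonian, is that of the Kelvin–Tait–Chetaev theorem [7].

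We use the following special case of the definition in [9].

**Definition 1.** A system
$$E(x)\dot x=(J(x)-W(x))z(x)+Bu$$
with output $B^Tz$ is a *pHDAE with Hamiltonian* $\mathcal H$ if $J=-J^T$, $W=W^T\ge0$ and $\nabla\mathcal H=E^Tz$.

Such a system satisfies $\dot{\mathcal H}=-z^TWz+z^TBu$. In contrast to [10], we do not require $\mathcal H$ to be bounded below. We identify $\mathbb C^k$ with $\mathbb R^{2k}$ using the inner product $\operatorname{Re}(a^*b)$. Norms are Euclidean or spectral, and $\circ$ is the entrywise product.

## 2 A model hierarchy for power networks

Consider a connected network with $n\ge2$ nodes and incidence matrix $A$. Node $j$ has angular mass $m_j>0$, damping $d_j>0$, voltage magnitude $V_j>0$ and power $P_j$. The diagonal matrices $L>0$ and $R\ge0$ contain the inductances $L_{jk}$ and resistances $R_{jk}$ of the lines. With line currents $f$, the instantaneous power model is
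$$
\dot\theta_j=\omega_j,\qquad m_j\omega_j\dot\omega_j=P_j-d_j\omega_j^2-\operatorname{Re}(\bar v_jI_j),\qquad L\dot f=-Rf+A^Tv,\qquad I=Af. \tag{1}
$$
In the *single-phase* model of [10], $v_j=V_j\cos\theta_j$ and $f$ is real. In the balanced *three-phase* model, $v_j=V_je^{\mathrm i\theta_j}$ and $f$ is complex.

The model is defined for $\omega_j>0$. A solution *stalls* if some $\omega_j$ reaches zero in finite time. If $R=0$, the loop currents in $\ker A$ are constant and do not act on the nodes. In that case we always discard them and take $f\in L^{-1}\operatorname{range}A^T$, where $A$ is injective.

For the three-phase model we fix $\Omega>0$ and pass to the rotating frame, replacing $\theta_j$ by $\theta_j-\Omega t$ and $f$ by $e^{-\mathrm i\Omega t}f$. With $X=\Omega L$ this gives
$$
\dot v_j=\mathrm i(\omega_j-\Omega)v_j,\qquad L\dot f=-(R+\mathrm iX)f+A^Tv. \tag{2}
$$
A *synchronous state* is an equilibrium in such a frame.

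The real power model replaces $f$ by $(R+\mathrm iX)^{-1}A^Tv$. Setting $R=0$ as well and linearizing in $\omega_j-\Omega$ gives the generalized Kuramoto model
$$
m_j\Omega\ddot\theta_j+2d_j\Omega\dot\theta_j=u_j+\sum_kg_{jk}\sin(\theta_k-\theta_j),\qquad u_j=P_j-d_j\Omega^2. \tag{3}
$$
Here $g_{jk}=V_jV_k/X_{jk}$ for each line. In the single-phase case $g_{jk}$ is half this value.

### 2.1 The order parameter

The potential of (3) is
$$
U(\theta)=\sum_{\text{lines }jk}g_{jk}\bigl(1-\cos(\theta_j-\theta_k)\bigr)=\tfrac c2(1-\xi),
$$
where $\xi$ is the generalized order parameter of [10] and $c>0$ is its normalizing constant. The *index* $\nu$ of a configuration $\theta$ is the number of negative eigenvalues of $\nabla^2U(\theta)$.

## 3 PHDAE formulation of the instantaneous power model

For the three-phase model put $x=(\omega,v,f)$ and
$$
\mathcal H=\mathcal H_{\rm kin}-\operatorname{Im}(v^*Af)-\tfrac12f^*Xf,\qquad 
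\mathcal H_{\rm kin}=\sum_j\frac{m_j}{6}(\omega_j-\Omega)^2(2\omega_j+\Omega).
$$
Introduce the *offset current* $\eta=f-(\mathrm iX)^{-1}A^Tv$, and set
$$
\begin{aligned}
z&=(z_\omega,z_v,z_f)=\bigl([\omega_j-\Omega],\ \mathrm iAf,\ -\Omega\eta\bigr),\\
E&=\operatorname{diag}\bigl(\operatorname{diag}(m_j\omega_j),\ \mathrm{Id},\ L\bigr),\\
W&=\operatorname{diag}\bigl(\operatorname{diag}(d_j(\omega_j+\Omega)),\ 0,\ 0\bigr),\\
Jz&=\bigl(-\operatorname{Re}(\overline{\mathrm iv}\circ z_v),\ \mathrm iv\circ z_\omega,\ \mathrm iLz_f\bigr).
\end{aligned}
$$

**Theorem 2.** *The three-phase model is the pHDAE $E\dot x=(J-W)z+(u,0,u_f)$ with Hamiltonian $\mathcal H$, where the line port is closed by $u_f=-Rf$. Moreover,*
$$
\mathcal H=\mathcal H_{\rm kin}+\tfrac c2(1-\xi)-\tfrac12\eta^*X\eta+\text{const}. \tag{4}
$$

*Proof.* We have
$$
\partial_{\omega_j}\mathcal H=m_j\omega_j(\omega_j-\Omega),\qquad \nabla_v\mathcal H=\mathrm iAf,\qquad \nabla_f\mathcal H=-\mathrm iA^Tv-Xf=-X\eta .
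$$
Hence $\nabla\mathcal H=E^Tz$. For arbitrary $z$, the first two blocks of $\operatorname{Re}(z^*Jz)$ cancel and the third vanishes, so $J$ is skew-symmetric. Substituting $z$ gives the node equation of (1) and both equations of (2). Completing the square in $f$ gives
$$
\mathcal H=\mathcal H_{\rm kin}+\tfrac12v^*AX^{-1}A^Tv-\tfrac12\eta^*X\eta .
$$
Finally, $|v_j-v_k|^2=(V_j-V_k)^2+2V_jV_k(1-\cos(\theta_j-\theta_k))$ yields (4). ∎

The lower levels are contained in this formulation. Maximizing $\mathcal H$ over $f$ imposes $z_f=0$, and the first two block rows then form a pHDAE for the lossless real power model. If we also set $\omega_j=\Omega$ in $E$ and $W$, and keep the quadratic part of $\mathcal H_{\rm kin}$, we recover the pHDAE of [10] for (3). In particular, a minimum of the Kuramoto Hamiltonian is a saddle point of $\mathcal H$.

### 3.1 Linearization at a synchronous state

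Let $(v,f)$ be a synchronous state. Define
$$
\gamma_j=\frac{2d_j}{m_j\Omega},\qquad D=\operatorname{diag}(\gamma_j),\qquad \rho=RX^{-1},\qquad M=\operatorname{diag}(m_j\Omega^3),
$$
$$
C=X^{-1/2}A^T\operatorname{diag}(v)M^{-1/2},\qquad Q=-M^{-1}\operatorname{diag}\bigl(\operatorname{Im}(\bar v_jI_j)\bigr).
$$
In the time $\tau=\Omega t$ and the variables $\varphi=M^{1/2}\delta\theta$ and $y=X^{1/2}\delta f$, the linearized model is
$$
\varphi''+D\varphi'-Q\varphi+\operatorname{Re}(C^*y)=0,\qquad y'=-(\rho+\mathrm i)y+\mathrm iC\varphi. \tag{5}
$$
Let $Q_0$ be the value of $Q$ for the same $v$ and $R=0$. Set
$$
\Lambda=\operatorname{Re}(C^*C)-Q_0,\qquad \kappa=\max_j\sum_k\frac{V_j(V_j+V_k)}{m_j\Omega^3X_{jk}},
$$
where sums over $k$ run over the neighbors of $j$.

**Lemma 3.** *We have $\Lambda=M^{-1/2}\nabla^2U(\theta)M^{-1/2}$, and*
$$
\|C\|^2,\ \|Q\|,\ \|Q_0\|\le\kappa,\qquad \|Q-Q_0\|\le\kappa\rho_{\max}.
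$$

*Proof.* The matrix $C^*C$ is similar to $M^{-1}\operatorname{diag}(\bar v)AX^{-1}A^T\operatorname{diag}(v)$, whose absolute row sums are at most $\kappa$. The other claims follow entrywise from
$$
\bar v_jI_j=\sum_k\frac{\bar v_j(v_j-v_k)}{X_{jk}(\rho_{jk}+\mathrm i)},\qquad \Bigl|\frac1{\rho_{jk}+\mathrm i}-\frac1{\mathrm i}\Bigr|\le\rho_{jk}. \qquad ∎
$$

## 4 Stability and synchronicity results

### 4.1 Lossless lines

We call an eigenvalue *unstable* if its real part is positive, and we count eigenvalues with algebraic multiplicity.

**Theorem 4.** *Let $R=0$. At a synchronous state of index $\nu$, the Kuramoto model has exactly $\nu$ unstable eigenvalues, and the three-phase model has exactly $\nu+2(n-1)$.*

*Proof.* The variable $\tilde\eta=y-C\varphi$ lies in $\operatorname{range}C$, which has real dimension $2(n-1)$. System (5) becomes
$$
\varphi''+D\varphi'+\Lambda\varphi+\operatorname{Re}(C^*\tilde\eta)=0,\qquad \tilde\eta'=-\mathrm i\tilde\eta-C\varphi'.
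$$
The quadratic form
$$
h=|\varphi'|^2+\varphi^T\Lambda\varphi-|\tilde\eta|^2
$$
satisfies $h'=-2\varphi'^TD\varphi'$ and has $\nu+2(n-1)$ negative eigenvalues.

Suppose that $\varphi'\equiv0$ along a solution. Then $\Lambda\varphi+\operatorname{Re}(e^{-\mathrm i\tau}C^*\tilde\eta(0))=0$ for all $\tau$. Hence $\Lambda\varphi=0$ and $C^*\tilde\eta=0$, so $\tilde\eta=0$. Thus $h$ is constant only along equilibria, and the equilibria form the kernel of $h$.

A periodic solution has constant $h$, so there is no nonzero imaginary eigenvalue. A solution of the form $a+\tau b$, with $b$ an equilibrium, also has constant $h$, so the eigenvalue zero is semisimple. The center subspace therefore equals the kernel of $h$.

Integrating $h'$ over $[0,\infty)$ shows that $h$ is positive definite on the stable subspace. Integrating over $(-\infty,0]$ shows that it is negative definite on the unstable subspace. The dimensions of these subspaces are thus at most the numbers of positive and negative eigenvalues of $h$. The dimensions of the three subspaces add up to the total dimension, so equality holds.

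The same argument without $\tilde\eta$ applies to (3). ∎

No smallness, nondegeneracy or loading assumption is needed. In particular, no other choice of Hamiltonian could certify the stability of a synchronous state of the lossless model.

The instability is also global. Recall that for $u=0$ every solution of (3) converges to an equilibrium [5].

**Theorem 5.** *Consider the three-phase model with $R=0$.*

*(i) For any $P$, the initial values whose solutions converge to a synchronous state form a set of Lebesgue measure zero.*

*(ii) If $P_j=d_j\Omega^2$ for all $j$, then almost every solution either stalls or satisfies $|I(t)|\to\infty$.*

*Proof.* (i) Summing the node equations gives $\sum_jP_j=\Omega^2\sum_jd_j$ at a synchronous state. This fixes the frame, and the synchronous states form a compact set.

By Theorem 4, each of them has an unstable eigenvalue. By the center-stable manifold theorem [13, Theorem III.7], each has an open neighborhood in which all forward orbits that never leave it lie on a $C^1$ manifold of positive codimension. Finitely many such neighborhoods cover the synchronous states. A convergent solution therefore lies on one of finitely many null sets at some integer time. Preimages of null sets under the flow are null, which proves (i).

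(ii) Since $L\dot f=A^Tv$ in the stationary frame, $|f|$ is globally Lipschitz in $t$. Hence a solution that does not stall exists for all $t\ge0$. By Theorem 2,
$$
\dot{\mathcal H}=-\sum_jd_j(\omega_j+\Omega)(\omega_j-\Omega)^2. \tag{6}
$$
If $\mathcal H\to-\infty$, then (4) gives $|\eta|\to\infty$, and so $|I|\to\infty$. By (i), it remains to show that the solution converges if $\mathcal H$ is bounded below.

In that case (6) gives $\int_0^\infty\mathcal H_{\rm kin}\,dt<\infty$. By (4), the integrals of $|f|^2$ over unit intervals are bounded. Since $|f|$ is Lipschitz, $f$ is bounded, and by (4) so is $\omega$. Then $\omega_j^2$ has a bounded derivative, so $\omega_j$ is uniformly continuous, and (6) gives $\omega_j\to\Omega$. The orbit thus stays in a compact part of the phase space.

Put $w_j=\omega_j-\Omega$, $p_j=m_j(\omega_j^2-\Omega^2)/2$, $F=-\nabla U$ and $a+\mathrm ib=\bar v\circ A\eta$, and let $\chi=|w|+|F|+|a|+|b|$. Up to terms $O(|w|)$,
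$$
\dot p=F-a,\qquad \dot F=0,\qquad \dot a=\Omega b,\qquad \dot b=-\Omega a.
$$
Since $p=O(|w|)$, the function
$$
\Phi=F^Tp-2p^Ta-3\Omega^{-1}F^Tb+\Omega^{-1}a^Tb
$$
satisfies $\dot\Phi=|F|^2+|a|^2+|b|^2+O(|w|\chi)$. For small $\alpha>0$, the analytic function $\mathcal G=\mathcal H-\alpha\Phi$ therefore satisfies $\dot{\mathcal G}\le-c_1\chi^2$ with $c_1>0$. Because $A$ is injective on the admissible currents, we also have $|\nabla\mathcal G|+|\dot x|=O(\chi)$.

We conclude as in [5]. Let $\mathcal G_\infty$ be the limit of $\mathcal G$. If it is attained in finite time, the solution is stationary. Otherwise, near an accumulation point of the orbit, the Łojasiewicz inequality [8] states that $|\mathcal G-\mathcal G_\infty|^{1-\vartheta}\le c_2|\nabla\mathcal G|$ for some $\vartheta\in(0,1)$. There we obtain
$$
|\dot x|\le-c_3\frac{d}{dt}(\mathcal G-\mathcal G_\infty)^\vartheta .
$$
So the orbit is eventually trapped near this point, has finite length, and converges to an equilibrium. ∎

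### 4.2 Resistive lines

We now ask how much resistance removes the additional unstable eigenvalues. Define
$$
r_j=\frac{V_j^2d_j}{\Omega^2(m_j^2\Omega^2+4d_j^2)},\qquad R_0=A^T\operatorname{diag}(r_j)A. \tag{7}
$$
The matrix $R_0$ depends neither on the inductances nor on the phase angles.

Let $\mathbf e=M^{1/2}[1,\dots,1]^T$, so that $\Lambda\mathbf e=0$. Let $\mu$ be the smallest modulus of an eigenvalue of $\Lambda$ on $\mathbf e^\perp$, and put
$$
\beta=\kappa\frac{\rho_{\max}}{\gamma_{\min}},\qquad \varepsilon=\max\Bigl\{\beta,\ \kappa\frac{\gamma_{\max}}{\gamma_{\min}}\Bigr\}\ge\kappa .
$$
The number $\kappa$ bounds the squared ratio of the swing frequencies to the grid frequency.

**Theorem 6.** *Let $R>0$, and consider a synchronous state of the three-phase model with index $\nu$. Suppose that*
$$
\varepsilon\le\tfrac1{100},\qquad \mu\ge5\beta(\beta+\kappa+\gamma_{\max}), \tag{8}
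$$
*and that*
$$
R\ge(1+10\varepsilon)R_0. \tag{9}
$$
*Then the linearization has exactly $\nu$ unstable eigenvalues, and its only eigenvalue on the imaginary axis is a simple zero. In particular, the state is exponentially stable modulo rotation if and only if its phase angles are stable for the Kuramoto potential, that is, $\nu=0$.*

*Proof.* Eliminating $y$ and $\bar y$ from (5) shows that the characteristic polynomial is
$$
\det T(s)\prod_{\text{lines}}\bigl((s+\rho_{jk})^2+1\bigr),
$$
where
$$
T(s)=s^2+sD-Q+Y(s,\rho),\qquad 
Y(s,\rho)=\tfrac{\mathrm i}2\bigl[C^*(s+\rho+\mathrm i)^{-1}C-C^T(s+\rho-\mathrm i)^{-1}\bar C\bigr].
$$
It suffices to study $\det T$ on $\operatorname{Re}s\ge0$. There we have $|s+\gamma_j|^2\ge|s|^2+\gamma_j^2$.

*Step 1: there are no zeros with $|s|\ge1/5$.* Suppose that $T(s)\varphi=0$ with $|\varphi|=1$. By conjugation we may assume $s=\sigma-\mathrm iw$ with $\sigma,w\ge0$. Put $\lambda=s+\mathrm i$ and write
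$$
T(s)=S+\tfrac{\mathrm i}2C^*(\lambda+\rho)^{-1}C,\qquad S=s^2+sD+N,\qquad N=-Q-\tfrac{\mathrm i}2C^T(s+\rho-\mathrm i)^{-1}\bar C .
$$
Lemma 3 gives $\|N\|\le\frac32\kappa$. Hence $|s|^2\le\frac32\kappa+\kappa/(2|\lambda|)$ if $\lambda\neq0$. This first yields $|\lambda|\le20\kappa\le1/5$. Then $|s|\ge4/5$, and the same inequality yields $|\lambda|\le\kappa$.

Let $y=\mathrm i(\lambda+\rho)^{-1}C\varphi$. Then $C^*y=-2S\varphi$, and so
$$
y^*(\lambda+\rho)y=\mathrm i(C^*y)^*\varphi=-2\mathrm i\,\overline{\varphi^*S\varphi}.
$$
Take real parts and use $\operatorname{Re}(s+\rho_{jk}-\mathrm i)^{-1}\le\sigma+\rho_{\max}$. This gives
$$
\sigma|y|^2+y^*\rho y=-2\operatorname{Im}(\varphi^*S\varphi)\le2w\,\varphi^*D\varphi+4\sigma w+\kappa(\sigma+\rho_{\max}).
$$
Moreover $\sqrt\kappa\,|y|\ge2|S\varphi|\ge2\bigl((1-\kappa)^2-\frac32\kappa\bigr)\ge1$. Thus $|y|^2\ge100>4w+\kappa$, and the terms containing $\sigma$ can be dropped. Since $w\le1+\varepsilon$ and $\kappa\rho_{\max}\le\varepsilon\gamma_{\min}$, we get
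$$
y^*\rho y\le(2+3\varepsilon)\,\varphi^*D\varphi. \tag{10}
$$

For a lower bound, put $\Theta=D^{1/2}(1+D^2)^{-1/2}$. By (7), we have $X^{-1/2}R_0X^{-1/2}=\frac12C\Theta^2C^*$. So (9) gives
$$
y^*\rho y\ge2(1+10\varepsilon)|\Theta S\varphi|^2 .
$$
Furthermore,
$$
|\Theta(s^2+sD)\varphi|\ge(1-\kappa)^2|D^{1/2}\varphi|,\qquad 
|\Theta N\varphi|\le\tfrac32\kappa\sqrt{\gamma_{\max}}\le\tfrac32\varepsilon|D^{1/2}\varphi| .
$$
Therefore
$$
y^*\rho y\ge2(1+10\varepsilon)(1-7\varepsilon)\,\varphi^*D\varphi>(2+3\varepsilon)\,\varphi^*D\varphi ,
$$
which contradicts (10).

*Step 2: the zeros in the half-disc $\operatorname{Re}s\ge0$, $|s|\le1/5$.* For $0\le t\le1$ define
$$
T_t(s)=s^2+sD+\Lambda+tG(s)+t\Delta(s),
$$
where
$$
G(s)=Y(s,0)-Y(0,0),\qquad \Delta(s)=Y(s,\rho)-Y(s,0)-Q+Q_0 .
$$
Then $T_1=T$, while $T_0$ belongs to the Kuramoto model. The matrix $G(s)$ is Hermitian for imaginary $s$. Rotational invariance gives $T(0)\mathbf e=0$, and hence $\Delta(0)\mathbf e=0$.

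On the half-disc, $|s+\varrho\pm\mathrm i|\ge4/5$ for all $\varrho\ge0$. The mixed derivative of $(s+\varrho\pm\mathrm i)^{-1}$ in $s$ and $\varrho$ therefore has modulus at most $2(5/4)^3<4$. With Lemma 3 and $\kappa\rho_{\max}=\beta\gamma_{\min}$ we obtain
$$
\|G(s)\|\le\tfrac54\kappa|s|,\qquad \|\Delta(0)\|\le2\beta\gamma_{\min},\qquad \|\Delta(s)-\Delta(0)\|\le4\beta\gamma_{\min}|s|. \tag{11}
$$
We show that $\det T_t(s)/s$ does not vanish on the boundary of the half-disc.

On the arc $|s|=1/5$ we have $T_t-s^2-sD=(1-t)\Lambda+t(Y-Q)$. Its norm is at most $\frac94\kappa<|s|^2$, so $T_t$ is invertible there.

Next let $s=\mathrm iw\ne0$, and suppose that $T_t(s)\varphi=0$ with $|\varphi|=1$. Write $\varphi=\varphi_\parallel+\varphi_\perp$, with $\varphi_\parallel$ parallel and $\varphi_\perp$ orthogonal to $\mathbf e$. The imaginary part of $\varphi^*T_t\varphi=0$, together with (11), gives $|w|\le\beta(4|w|+2|\varphi_\perp|)$. Hence
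$$
|w|\le2.1\,\beta|\varphi_\perp|, \tag{12}
$$
and in particular $\varphi_\perp\ne0$. Solving $T_t\varphi=0$ for $\Lambda\varphi=\Lambda\varphi_\perp$ gives
$$
\mu|\varphi_\perp|\le|w|\bigl(|w|+\gamma_{\max}+\tfrac54\kappa+4\beta\gamma_{\min}\bigr)+2\beta\gamma_{\min}|\varphi_\perp|. \tag{13}
$$
Inserting (12) yields $\mu\le\beta(4.5\beta+4.2\gamma_{\max}+2.7\kappa)$, which contradicts (8).

Finally consider $s=0$. Let $\Pi$ be the orthogonal projector onto the span of $\mathbf e$. The matrix $T_t(s)(s^{-1}\Pi+1-\Pi)$ is analytic at zero and has determinant $\det T_t(s)/s$. A null vector at $s=0$ satisfies
$$
T_t'(0)\varphi_\parallel+T_t(0)\varphi_\perp=0 .
$$
Multiply by $\varphi_\parallel^*$ and take real parts. Since $G'(0)$ is skew-Hermitian, we obtain (12) with $|\varphi_\parallel|$ in place of $|w|$. Solving for $\Lambda\varphi_\perp$ gives (13) with the same replacement and without the quadratic term. By (8), this forces $\varphi_\perp=\varphi_\parallel=0$.

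By the argument principle, the number of zeros inside the half-disc does not depend on $t$. For $t=0$ it equals $\nu$ by Theorem 4, because unstable zeros of $\det T_0$ satisfy $|s|^2\le\|\Lambda\|\le2\kappa<1/25$. ∎

The constants in Theorem 6 do not depend on the size of the network. Condition (9) is equivalent to the spectral radius of $\operatorname{diag}(r_j)AR^{-1}A^T$ being at most $(1+10\varepsilon)^{-1}$. By the Gershgorin theorem, it therefore follows from the nodewise test
$$
2(1+10\varepsilon)\,r_j\sum_k\frac1{R_{jk}}\le1,\qquad j=1,\dots,n .
$$

The following example shows that (9) is sharp on every graph, up to a factor $1+O(\kappa)$. It uses a modal decomposition of the kind found in [3].

**Example 7.** Let $V_j=V$, $\gamma_j=\gamma$, $\rho_{jk}=\rho>0$ and $\kappa\le1/100$. Consider the unloaded state, in which all phases are equal and $\xi=1$. Here $Q=0$, and each positive eigenvalue $k$ of $\Lambda$ contributes the factor
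$$
(s^2+\gamma s)\bigl((s+\rho)^2+1\bigr)+k
$$
to the characteristic polynomial. By the Routh–Hurwitz criterion, this factor is stable if and only if
$$
k<\frac{2\gamma\rho\,(1+\rho^2)\bigl(1+(\rho+\gamma)^2\bigr)}{(\gamma+2\rho)^2}. \tag{14}
$$
Put $\rho_c=k_{\max}\gamma/(2+2\gamma^2)\le\kappa/4$. For $\rho\le\gamma$ we have $\varepsilon=\kappa$, and (9) reads $\rho\ge(1+10\kappa)\rho_c$.

Conversely, for $\rho\le\rho_c$ the right side of (14) is at most
$$
k_{\max}\frac{\rho}{\rho_c}(1+\rho^2)(1+\rho+\rho^2)\le k_{\max}\frac\rho{\rho_c}(1+\kappa).
$$
So the state is unstable whenever $\rho\le(1-\kappa)\rho_c$.

For $\gamma<1$, the threshold $\rho_c$ grows if the coupling or the damping is increased, or if the mass is decreased. These are the three actions proposed in [10] to restore synchronicity quickly. At the top level they are safe only while enough resistance is present.

### 4.3 The single-phase model

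In the single-phase model, synchronous operation is a periodic solution. We fix $m_j$, $d_j$, $V_j$, $\Omega$ and $R$, and introduce a coupling constant $K>0$ through
$$
L=\hat L/K,\qquad P_j=d_j\Omega^2+K\hat u_j .
$$
Let $\hat U$ be the Kuramoto potential for the inductances $\hat L$. Let $\theta^*$ be an equilibrium, so that $\nabla\hat U(\theta^*)=\hat u$. Assume that it has index $\nu$ and that $\nabla^2\hat U(\theta^*)$ has a one-dimensional kernel.

**Theorem 8.** *Suppose that $R-R_0$ is nonsingular and has $\nu_R$ negative eigenvalues. For all sufficiently small $K$, the single-phase model has a hyperbolic periodic solution with*
$$
\omega_j=\Omega+O(K),\qquad \theta_j-\theta_k=\theta_j^*-\theta_k^*+O(K),\qquad f=O(K).
$$
*Exactly $\nu+\nu_R$ of its Floquet multipliers lie outside the unit circle. It is therefore orbitally asymptotically stable if and only if $\nu=0$ and $R>R_0$.*

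*For $R=0$, with loop currents discarded, the same holds with $\nu_R=n-1$.*

*For the three-phase model, put*
$$
Z_j=\frac{V_j^2}{2\Omega^2(2d_j-\mathrm im_j\Omega)},\qquad\text{so that }\operatorname{Re}Z_j=r_j .
$$
*If $\hat L^{-1}(R-A^T\operatorname{diag}(Z_j)A)$ has no eigenvalue on the imaginary axis, the count holds with $\nu_R$ equal to twice the number of its eigenvalues with negative real part.*

*Proof.* We use the method of averaging [6]. Introduce $\hat\eta$ and $p$ by
$$
f=K\bigl(\hat\eta+f^0(\theta)\bigr),\qquad f^0=\Omega^{-1}\hat L^{-1}A^T[V_j\sin\theta_j],\qquad \tfrac12m_j(\omega_j^2-\Omega^2)=Kp_j .
$$
With $\Gamma=\operatorname{diag}(\Gamma_j)$ and $\Gamma_j=2d_j/m_j$, system (1) becomes
$$
\begin{aligned}
\dot\theta_j&=\Omega+Kp_j/(m_j\Omega)+O(K^2),\\
\hat L\dot{\hat\eta}&=-KR(\hat\eta+f^0)-KA^T\bigl[v_jp_j/(m_j\Omega^2)\bigr]+O(K^2),\\
\dot p&=-\Gamma p+\hat u-v\circ A(\hat\eta+f^0).
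\end{aligned}
$$
Take $\theta_1/\Omega$ as the new time. This multiplies the right sides by $1+O(K)$ and makes the system periodic with period $t_0=2\pi/\Omega$. The slow variables are $a=([\theta_j-\theta_1]_{j\ge2},\hat\eta)$.

For frozen $a$ and $K=0$, the last equation has a unique periodic solution $p^0$. The difference $q=p-p^0$ satisfies $q'=-\Gamma q+O(K)$. The period map is smooth in $(a,q,K)$ and has the form
$$
(a,q)\mapsto\Bigl(a+K\bigl(t_0\bar g(a)+B(a)q\bigr)+O(K^2),\ \ e^{-\Gamma t_0}q+O(K)\Bigr), \tag{15}
$$
where $K\bar g$ is the mean of the leading slow vector field along $p^0$.

To compute $\bar g$, note that $\cos\theta_j\sin\theta_k$ has mean $\frac12\sin(\theta_k-\theta_j)$. Hence $p_j^0$ has mean $(\hat u_j-\partial_j\hat U)/\Gamma_j$. Its first harmonic is
$$
-V_j(A\hat\eta)_j\,\frac{\Gamma_j\cos\theta_j+\Omega\sin\theta_j}{\Gamma_j^2+\Omega^2}.
$$
Thus $v_jp_j^0/(m_j\Omega^2)$ has mean $-r_j(A\hat\eta)_j$, while $f^0$ has mean zero. The averaged system, with phases taken modulo a common rotation, decouples:
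$$
2d_j\Omega\,\theta_j'=K(\hat u_j-\partial_j\hat U),\qquad \hat L\hat\eta'=-K(R-R_0)\hat\eta. \tag{16}
$$
By Sylvester's law of inertia, the Jacobian of $\bar g$ at the zero $a^*$ given by $(\theta^*,0)$ has real nonzero eigenvalues $\lambda_l$, of which $\nu+\nu_R$ are positive.

Divide the first fixed point equation of (15) by $K$. At $K=0$ the resulting system has the solution $(a^*,0)$, with an invertible block triangular Jacobian. The implicit function theorem gives a fixed point $(a^*,0)+O(K)$. The derivative of (15) there is
$$
\begin{bmatrix}\mathrm{Id}+Kt_0\,\bar g'(a^*)+O(K^2)&O(K)\\ O(K)&e^{-\Gamma t_0}+O(K)\end{bmatrix}.
$$
It has $n$ eigenvalues close to those of $e^{-\Gamma t_0}$. By a Schur complement, the others are $1+Kt_0\lambda_l+o(K)$. This proves the count.

If $R=0$, then $\hat\eta$ ranges over a space of dimension $n-1$ on which $R_0$ is positive definite, so $\nu_R=n-1$.

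In the three-phase case take $f^0=(\mathrm i\Omega\hat L)^{-1}A^Tv$. The forcing of $p$ is then $\hat u-\operatorname{Re}(\bar v\circ A(\hat\eta+f^0))$, and the first harmonic of $p_j^0$ is
$$
-\operatorname{Re}\frac{\bar v_j(A\hat\eta)_j}{\Gamma_j-\mathrm i\Omega}.
$$
So $v_jp_j^0/(m_j\Omega^2)$ has mean $-Z_j(A\hat\eta)_j$, and $A^T\operatorname{diag}(Z_j)A$ replaces $R_0$ in (16). The rest of the argument is unchanged, with each complex eigenvalue counted twice. ∎

The second equation of (16) explains (7). A direct current modulates the speed of a node at the grid frequency. Damping shifts the phase of this modulation, so that the node voltage acquires a mean value that drives the current further.

## 5 Summary and Outlook

We have extended the port-Hamiltonian formulation of [10] from the Kuramoto model to the real power model and the three-phase instantaneous power model, with the generalized order parameter as part of the Hamiltonian. The offset currents enter this Hamiltonian with a negative sign. With lossless lines, every synchronous state is therefore unstable and almost no solution synchronizes. The Kuramoto prediction is recovered when the resistance matrix dominates $R_0$, under the explicit conditions of Theorem 6. For weak coupling this threshold is exact in the single-phase model, for every network and every nondegenerate operating point.

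At loaded operating points with resistive lines, and for the single-phase model, we have proved necessity only in the weak coupling limit. Explicit two-sided bounds for these cases remain open. As in [10], the voltage magnitudes are constant, so flux dynamics, damper windings and voltage control need a separate analysis.
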